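\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{ques*}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Capacitary criteria for quantum Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We introduce a capacity of projections for a KMS-symmetric Markov semigroup on a von Neumann algebra with an arbitrary faithful normal state. We prove that it determines the spectral gap and the logarithmic Sobolev constant up to absolute factors, and that it characterizes ultracontractive bounds of Nash type. We also show that the logarithmic Sobolev inequality is equivalent to a Faber--Krahn inequality for projections of small probability.
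\end{abstract}

\maketitle

\section{Introduction}

Let $M\neq\C$ be a von Neumann algebra with a faithful normal state $\varphi=\tr(\rho\,\cdot\,)$, and put $\Omega=\rho^{1/2}$. Denote by $\cH$ the self-adjoint part of $L^2(M)$ and by $\cH_+$ its positive cone. A KMS-symmetric Markov semigroup $(P_t)$ on $M$, with Dirichlet form $\cE$, satisfies a Poincar\'e inequality if there is $\lambda>0$ such that
\begin{equation}\label{e.poincare}
\lambda\norm{\xi}^2\le \cE(\xi)\,,\qquad \xi\in\cH,\ \ip{\xi}{\Omega}=0\,.
\end{equation}
It satisfies a logarithmic Sobolev inequality, \cite{OZ,KT1}, if there is $\alpha>0$ such that
\begin{equation}\label{e.lsi}
\alpha\, D(\omega_\xi\Vert\varphi)\le \cE(\xi)\,,\qquad \xi\in\cH_+,\ \norm{\xi}=1\,.
\end{equation}
Here $\omega_\xi=\tr(\xi^2\,\cdot\,)$ and $D$ is the relative entropy; the definitions are recalled in \S\ref{s.prelim}. From now on $\lambda\ge0$ and $\alpha\ge0$ are the best constants in these inequalities. The reader may keep in mind a matrix algebra, where $\rho$ is a density matrix and $\cH$ consists of the Hermitian matrices with the Hilbert--Schmidt norm. This case includes the quantum Gibbs samplers of \cite{CKG}.

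If $M$ is commutative, then both constants can be read off, up to absolute factors, from the capacities of sets. This principle is due to Maz'ya \cite{M}; for the two inequalities above see \cite{BR,Ch}. For noncommutative $M$, a Cheeger inequality for primitive KMS-symmetric semigroups was proved recently by Wan and Wu \cite{WW}. Conductance, however, does not determine $\lambda$ up to a constant even for classical chains. The general bound $\alpha\gtrsim\lambda/\log\norm{\rho^{-1}}_\infty$ of \cite{TPK} deteriorates with the dimension, and size-independent bounds for $\alpha$, such as those in \cite{CDL}, concern particular classes of models. To our knowledge, it has remained open whether $\lambda$ and $\alpha$ admit dimension-free capacitary descriptions when $\varphi$ is not a trace.

Theorem \ref{t.capacity} gives such descriptions. The capacity of a projection $e\in M$ is defined by
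\[
\capa(e)=\inf\big\{\cE(\xi)\,:\,\xi\in\cH,\ e\xi=e\Omega,\ \ip{\xi}{\Omega}=0\big\}\,,
\]
with $\inf\emptyset=\infty$. In the commutative case this is the least energy of a function which has mean zero and equals one on a given set.

\begin{thm}\label{t.capacity}
Every KMS-symmetric Markov semigroup satisfies
\begin{align}
\lambda&\le \inf_{e}\frac{\capa(e)}{\varphi(e)}\le 576\,\lambda\,,\label{e.main_gap}\\
\frac{\alpha}{3}&\le \inf_{e}\frac{\capa(e)}{\varphi(e)\log(2/\varphi(e))}\le 10^7\alpha\,,\label{e.main_lsi}
\end{align}
where $e$ runs over the non-zero projections in $M$.
\end{thm}

We have not optimized the constants, and complete positivity is not needed. The main tool is a capacitary strong type inequality, Proposition \ref{p.strong}. Its proof follows the plan of Maz'ya's truncation method: a function is cut at a geometric sequence of heights, each layer tests the capacity of a level set, and the energies of the layers are summed. See \cite{M}, and \cite{BCLS} or \cite[\S3]{DV} for non-local energies.

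Without a trace, the layers cannot be formed by functional calculus in $M$, since this may increase the energy by an arbitrarily large factor. We use instead the metric projections in $\cH$ which appear in the theory of noncommutative Dirichlet forms, \cite{GL,Ci}. Each projection is applied to the remainder left by the previous one, as in the hierarchical decompositions of \cite{TNV}. The resulting layers need not be positive and the level projections need not commute. A comparison principle, Lemma \ref{l.comparison}, replaces the nesting of level sets.

A second classical description of $\alpha$ uses the Dirichlet eigenvalues of small sets; for finite chains we refer to Goel, Montenegro and Tetali \cite{GMT} and to Hermon and Peres \cite{HP}. To extend it, we define the spectral profile by
\[
\Lambda(v)=\inf\big\{\cE(\xi)\,:\,\xi\in\cH_+,\ \norm{\xi}=1,\ \varphi(\supp\xi)\le v\big\}\,,\qquad 0<v\le\tfrac12\,,
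\]
where $\supp\xi\in M$ is the support projection.

\begin{thm}\label{t.profile}
Every KMS-symmetric Markov semigroup satisfies
\[
\alpha\le\beta\le 13000\,\alpha\,,\qquad\text{where}\quad \beta=\inf_{0<v\le 1/2}\frac{\Lambda(v)}{\log(1/v)}\,.
\]
\end{thm}

Consequently, the best constant in \eqref{e.lsi} changes by at most an absolute factor if $D(\omega_\xi\Vert\varphi)$ is replaced by any quantity between $-\log\varphi(\supp\xi)$ and $D(\omega_\xi\Vert\varphi)$. This applies to the measured relative entropy and to the Petz--R\'enyi divergences of all orders in $(0,1)$. The mixing time bound of \cite{GMT} also extends to our setting, see Proposition \ref{p.mixing}.

Our last criterion concerns polynomial decay. For matrix algebras, condition (1) below is equivalent to the Nash inequality of Kastoryano and Temme, \cite[Theorems 1 and 3]{KT2}.

\begin{thm}\label{t.nash}
Let $2<\nu<\infty$. For a KMS-symmetric Markov semigroup, each of the following statements implies the other two.
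\begin{itemize}
\item[(1)] There is $C_1>0$ such that $\norm{P_tx-\varphi(x)1}_\infty\le (C_1/t)^{\nu/2}\varphi(x)$ for all $x\in M_+$ and $t>0$;
\item[(2)] There is $C_2>0$ such that $\varphi(e)^{1-2/\nu}\le C_2\capa(e)$ for all projections $e\in M$;
\item[(3)] There is $C_3>0$ such that $v^{-2/\nu}\le C_3\Lambda(v)$ for all $0<v\le 1/2$.
\end{itemize}
The best constants are comparable, with factors depending only on $\nu$.
\end{thm}

All of these results measure size by the invariant state, whereas Maz'ya's criterion allows arbitrary weights. If $V\in M_+$ and $e\xi=e\Omega$ with $\xi\in\cH$, then $\tr(V\xi^2)\ge\tr(V\Omega e\Omega)$. Hence a weighted inequality still implies a capacitary one. We leave the converse open.

\begin{ques*}
For which weights $V\in M_+$ does the bound $\tr(V\Omega e\Omega)\le\capa(e)$, for all projections $e$, imply $\tr(V\xi^2)\le C\,\cE(\xi)$ for all $\xi\in\cH$ orthogonal to $\Omega$, with an absolute constant $C$?
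\end{ques*}

\medskip

Notation and the properties of a single cut are collected in \S\ref{s.prelim}. In \S\ref{s.strong} we prove the strong type inequality and deduce \eqref{e.main_gap}. The remaining implications are proved in \S\ref{s.necessary} and \S\ref{s.sufficient}. The two examples in \S\ref{s.counter} show why both the truncation and the capacity are defined in $\cH$ rather than in $M$.

\section{Preliminaries}\label{s.prelim}

\subsection{Noncommutative $L^p$ spaces}
We write $L^p=L^p(M)$ for the Haagerup spaces, $\norm{\cdot}_p$ for their norms and $\tr$ for the canonical functional on $L^1$. On $L^2$ we use $\ip{\xi}{\eta}=\tr(\xi^*\eta)$ and $\norm{\cdot}=\norm{\cdot}_2$. The following standard facts can be found in \cite{H}, together with H\"older's inequality and the polar decomposition.

The cone $\cH_+$ is self-dual. The positive part $\xi_+$ is the metric projection of $\xi\in\cH$ onto $\cH_+$. Hence $\xi\mapsto\xi_+$ is $1$-Lipschitz, and $\xi\mapsto\norm{\xi_+}^2$ is differentiable with gradient $2\xi_+$. For $\xi,\eta\in\cH_+$, the inequality $\xi^2\le\eta^2$ implies $\xi\le\eta$, and the Powers--St{\o}rmer inequality states that $\norm{\xi-\eta}^2\le\norm{\xi^2-\eta^2}_1$. The space $M\Omega$ is dense in $L^2$. The map
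\[
x\mapsto\widehat x=\rho^{1/4}x\rho^{1/4}
\]
is an order embedding of $M$ in $L^2$, and the image of $M_+$ is dense in $\cH_+$. Kosaki's interpolation theorem \cite{K} gives
\begin{equation}\label{e.kosaki}
\norm{\rho^{1/8}y\rho^{1/8}}_4\le\norm{\Omega y\Omega}_1^{1/4}\,\norm{y}_\infty^{3/4}\,,\qquad y\in M\,.
\end{equation}

If $0\le h\le g$ in $L^1$, then $h^{1/2}=g^{1/2}d$ for a contraction $d\in M$ with $d=(\supp g)d$. We need a version with two terms: if $h,g_1,g_2\in L^1$ are positive and $h\le g_1+g_2$, then
\begin{equation}\label{e.factor}
h^{1/2}=g_1^{1/2}c_1+g_2^{1/2}c_2\qquad\text{with contractions } c_1,c_2\in M\,.
\end{equation}
Indeed, let $g=g_1+g_2$ and write $h^{1/2}=g^{1/2}d$ and $g_i^{1/2}=g^{1/2}d_i$ as above. Then $d_1d_1^*+d_2d_2^*=\supp g$, and we can take $c_i=d_i^*d$.

\subsection{Relative entropy}
Let $\xi\in\cH_+$ be a unit vector and $f=\supp\xi$. The relative modular operator $\Delta_\xi$ is a positive injective self-adjoint operator on the subspace $L^2f=\overline{M\xi}$. For $0<\theta\le1/2$, the space $M\xi$ is a core for $\Delta_\xi^\theta$ and $\Delta_\xi^\theta(x\xi)=\rho^\theta x\xi^{1-2\theta}$, where $\xi^0=f$; see \cite[Chapter 10]{H}. In particular,
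\begin{equation}\label{e.modular}
\Delta_\xi^{1/2}\xi=\Omega f\,,\qquad\quad \rho^{1/8}w=(\Delta_\xi^{1/8}w)\,\xi^{1/4}\quad\text{for } w\in\operatorname{dom}\Delta_\xi^{1/8}\,.
\end{equation}
If $\mu$ is the spectral measure of $\Delta_\xi$ at the vector $\xi$, then Araki's relative entropy is
\[
D(\omega_\xi\Vert\varphi)=-\int_0^\infty\log u\,d\mu(u)\,.
\]
For matrices it equals $\tr\xi^2(\log\xi^2-\log\rho)$. Relative entropy does not increase when both states are restricted to a subalgebra, \cite{OP}.

The operator $\Delta=\Delta_\Omega$ is the modular operator of $\varphi$. The modular automorphisms $\sigma_s$ preserve $\varphi$, and we have $\Delta^{is}(x\Omega)=\sigma_s(x)\Omega$ and $\Delta^{1/4}(x\Omega)=\widehat x$.

\subsection{Markov semigroups and cuts}
By a KMS-symmetric Markov semigroup we mean a weak$^*$-continuous semigroup $(P_t)_{t\ge0}$ of normal, unital and positive maps on $M$ such that
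\[
\ip{\widehat{P_tx}}{\widehat y}=\ip{\widehat x}{\widehat{P_ty}}\,,\qquad x,y\in M\,.
\]
Then $\varphi\circ P_t=\varphi$, and the formula $T_t\widehat x=\widehat{P_tx}$ defines a strongly continuous semigroup $T_t=\exp(-tA)$ of self-adjoint contractions on $L^2$. It preserves $\cH_+$ and fixes $\Omega$, see \cite{GL,Ci}. We put $\cE(\xi,\eta)=\ip{A^{1/2}\xi}{A^{1/2}\eta}$ and $\cE(\xi)=\cE(\xi,\xi)$, with $\cE(\xi)=\infty$ outside the domain of $A^{1/2}$. Adding a multiple of $\Omega$ to $\xi$ does not change $\cE(\xi)$.

The \emph{cut} of $\xi\in\cH$ at height $t\ge0$ is the decomposition
\[
\xi=a+r\,,\qquad r=(\xi-t\Omega)_+\,,\qquad a=t\Omega-(\xi-t\Omega)_-\,.
\]
We call $a$ the layer and $r$ the remainder. The energy estimate in the next lemma is a special case of Ouhabaz's invariance criterion \cite{O}; we include the short argument.

\begin{lem}\label{l.cut}
Let $\xi=a+r$ be the cut of $\xi\in\cH$ at height $t\ge0$, and let $e=\supp r$. Then
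\begin{gather}
a\le t\Omega\,,\qquad ea=te\Omega\,,\qquad \ip{a}{r}=t\ip{\Omega}{r}\,,\label{e.cut1}\\
\norm{\xi}^2=\norm{a}^2+2t\ip{\Omega}{r}+\norm{r}^2\,,\qquad t^2\varphi(e)\le\norm{a}^2\le\norm{\xi}^2\,.\label{e.cut2}
\end{gather}
If $\cE(\xi)<\infty$, then $\cE(a)+\cE(r)\le\cE(\xi)$ and $\cE(a,r)\ge0$.
\end{lem}

\begin{proof}
The relations \eqref{e.cut1} hold because $e(\xi-t\Omega)_-=0$. They imply \eqref{e.cut2}, since $\norm{e\Omega}^2=\varphi(e)$. For $h>0$ we have $T_ha\le t\Omega$, and therefore $\ip{T_ha}{r}\le t\ip{\Omega}{r}=\ip{a}{r}$. Thus the form $\cE_h(\xi,\eta)=h^{-1}\ip{\xi-T_h\xi}{\eta}$ satisfies $\cE_h(a,r)\ge0$, and so $\cE_h(a)+\cE_h(r)\le\cE_h(\xi)$. By the spectral theorem, $\cE_h$ increases to $\cE$ as $h\downarrow0$.
\end{proof}

The case $t=0$ shows that
\begin{equation}\label{e.parts}
\cE(\xi_+)+\cE(\xi_-)\le\cE(\xi)\,,\qquad \cE(\lvert\xi\rvert)\le\cE(\xi)\,.
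\end{equation}
Next we construct a median. We use connectedness for this, since the supports of $(\xi-s\Omega)_+$ need not be ordered.

\begin{lem}\label{l.median}
We have $\lambda\ge\Lambda(1/2)$.
\end{lem}

\begin{proof}
We first check that $\eta\mapsto\varphi(\supp\eta)$ is lower semicontinuous on $\cH_+$. Let $\eta_n\to\eta$ and $e_n=\supp\eta_n$. After passing to a subsequence, we may assume that $\varphi(e_n)$ converges. Let $x$ be a weak$^*$ cluster point of $(e_n)$. Since $\norm{\eta-e_n\eta}\le\norm{\eta-\eta_n}$, we have $x\eta=\eta$. As $0\le x\le 1$, this gives $x\ge\supp\eta$, and hence $\lim\varphi(e_n)\ge\varphi(\supp\eta)$.

Now let $\xi\in\cH$ be orthogonal to $\Omega$. The two sets
\[
U_\pm=\big\{s\in\R\,:\,\varphi(\supp(\xi-s\Omega)_\pm)>1/2\big\}
\]
are open and disjoint. By \eqref{e.cut2}, applied to $\xi$ and $-\xi$, neither of them equals $\R$. Hence there is $s\notin U_+\cup U_-$. For $\eta=\xi-s\Omega$, inequality \eqref{e.parts} yields
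\[
\Lambda(1/2)\norm{\xi}^2\le\Lambda(1/2)\big(\norm{\eta_+}^2+\norm{\eta_-}^2\big)\le\cE(\eta_+)+\cE(\eta_-)\le\cE(\xi)\,.\qedhere
\]
\end{proof}

\section{Capacitary strong type inequality}\label{s.strong}

For a projection $f\in M$ we write $f^\perp=1-f$ and
\[
z_f=\Omega-f^\perp\Omega f^\perp\,.
\]
This vector will play the role of an indicator function. The map $\eta\mapsto f^\perp\eta f^\perp$ is an orthogonal projection in $\cH$, and $\norm{f^\perp\Omega f^\perp}=\norm{\widehat{f^\perp}}\ge\ip{\widehat{f^\perp}}{\Omega}=\varphi(f^\perp)$. Therefore
\begin{equation}\label{e.z_upper}
\norm{z_f}^2\le1-\varphi(f^\perp)^2\le2\varphi(f)\,.
\end{equation}
Moreover, if $a\in\cH$ and $fa=tf\Omega$ with $t>0$, then $tz_f=a-f^\perp af^\perp$, and so
\begin{equation}\label{e.z_lower}
t\norm{z_f}\le\norm{a}\,.
\end{equation}

A layer of $\xi$ need not be supported in $\supp\xi$. The next lemma shows that its size is nevertheless controlled by this projection.

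\begin{lem}\label{l.comparison}
Let $\xi\in\cH_+$ and $f=\supp\xi$, and let $\xi=a+r$ be the cut at height $t>0$. Then
\[
\norm{a}\le t\norm{z_f}\qquad\text{and}\qquad\ip{\Omega}{a}\le t\norm{z_f}^2\,.
\]
\end{lem}

\begin{proof}
We have $z_f\le\Omega$ and $\ip{z_f}{\xi}=\ip{\Omega}{\xi}$. By \eqref{e.cut1},
\[
\ip{tz_f-a}{\xi}=\ip{t\Omega-a}{\xi}\ge0\,,\qquad \ip{tz_f-a}{r}=t\ip{z_f-\Omega}{r}\le0\,.
\]
Subtracting, we get $\norm{a}^2\le t\ip{z_f}{a}$, which gives the first claim. The second one follows from the first, because
\[
\ip{\Omega}{a}=\ip{\Omega}{\xi}-\ip{\Omega}{r}\le\ip{z_f}{\xi}-\ip{z_f}{r}=\ip{z_f}{a}\,.\qedhere
\]
\end{proof}

\begin{prop}\label{p.strong}
Let $0<v\le1/2$, and suppose $\xi\in\cH_+$ satisfies $\varphi(\supp\xi)\le v$ and $\cE(\xi)<\infty$. Let $\tau>0$ and $t_k=3^k\tau$. Then there are projections $e_0,e_1,\ldots$ in $M$ such that $\varphi(e_k)\le2v$,
\begin{equation}\label{e.strong}
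\sum_{k\ge0}t_k^2\capa(e_k)\le16\,\cE(\xi)\qquad\text{and}\qquad\norm{\xi}^2\le2\tau^2+36\sum_{k\ge0}t_k^2\varphi(e_k)\,.
\end{equation}
\end{prop}

\begin{proof}
Put $r_0=\xi$, and let $r_k=a_k+r_{k+1}$ be the cut of $r_k$ at height $t_k$. Define
\[
e_{k-1}=\supp r_k\,,\qquad \zeta_k=\norm{z_{e_{k-1}}}^2\,,\qquad m_k=\ip{\Omega}{a_k}\,,\qquad k\ge0\,.
\]
Lemma \ref{l.comparison} and inequality \eqref{e.z_lower} give
\begin{equation}\label{e.layers}
t_k^2\zeta_{k+1}\le\norm{a_k}^2\le t_k^2\zeta_k\,,\qquad m_k\le t_k\zeta_k\,.
\end{equation}
Thus $(\zeta_k)$ is non-increasing, and $\zeta_0\le\min\{2v,3/4\}$ by \eqref{e.z_upper}. By \eqref{e.cut2} we also have $\varphi(e_k)\le\zeta_k\le2v$ for $k\ge0$.

Since $e_ka_k=t_ke_k\Omega$ and $m_k\le3t_k/4$, the vector $(a_k-m_k\Omega)/(t_k-m_k)$ is admissible for $\capa(e_k)$. Hence $t_k^2\capa(e_k)\le16\,\cE(a_k)$. Repeated use of Lemma \ref{l.cut} shows that $\sum_k\cE(a_k)\le\cE(\xi)$, and the first inequality in \eqref{e.strong} follows.

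We claim that $\norm{r_k}\to0$ for every initial vector $\xi\in\cH_+$. The maps $\xi\mapsto r_k$ are $1$-Lipschitz, so it is enough to verify this on a dense subset of $\cH_+$. The set $\cH_+\cap M\Omega$ is dense: if $y_n\Omega\to\xi$, then $\lvert y_n\Omega\rvert\in M\Omega$ by the polar decomposition, and $\lvert y_n\Omega\rvert\to\xi$ by the Powers--St{\o}rmer inequality.

Suppose then that $\xi=x_0\Omega$ with $x_0\in M$. Since $r_{k+1}=e_k(r_k-t_k\Omega)$, we have $r_k=x_k\Omega$, where $x_{k+1}=e_k(x_k-t_k1)$. Hence
\[
\norm{x_k}_\infty\le\norm{x_0}_\infty+\sum_{j<k}t_j\le\norm{x_0}_\infty+t_k/2\le t_k
\]
for all large $k$. For such $k$ we get $r_k^2=\Omega x_k^*x_k\Omega\le t_k^2\Omega^2$. Thus $r_k\le t_k\Omega$ and $r_{k+1}=0$, which proves the claim.

By the claim, $\ip{\Omega}{r_{k+1}}=\sum_{j>k}m_j$. Summing the identities \eqref{e.cut2} and using \eqref{e.layers}, we obtain
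\begin{align*}
\norm{\xi}^2&=\sum_{k\ge0}\norm{a_k}^2+2\sum_{k\ge0}t_k\ip{\Omega}{r_{k+1}}\\
&\le\sum_{k\ge0}t_k^2\zeta_k+2\sum_{j\ge1}t_j\zeta_j\sum_{k<j}t_k\le2\sum_{j\ge0}t_j^2\zeta_j\,.
\end{align*}
Finally, $t_0^2\zeta_0\le\tau^2$ and, by \eqref{e.z_upper}, $t_{k+1}^2\zeta_{k+1}\le18\,t_k^2\varphi(e_k)$. This gives the second inequality in \eqref{e.strong}.
\end{proof}

Combining the two inequalities in \eqref{e.strong} and letting $\tau\to0$, we find that
\begin{equation}\label{e.cap_profile}
\inf_{0<\varphi(e)\le2v}\frac{\capa(e)}{\varphi(e)}\le576\,\Lambda(v)\,,\qquad0<v\le\tfrac12\,.
\end{equation}
With $v=1/2$ and Lemma \ref{l.median}, this is the upper bound in \eqref{e.main_gap}. The lower bound holds because every vector $\xi$ admissible for $\capa(e)$ satisfies $\varphi(e)=\norm{e\xi}^2\le\norm{\xi}^2$.

Inequality \eqref{e.cap_profile} also proves the implication (2) $\Rightarrow$ (3) in Theorem \ref{t.nash}, and it shows that
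\begin{equation}\label{e.kappa_beta}
\inf_{e\ne0}\frac{\capa(e)}{\varphi(e)\log(2/\varphi(e))}\le576\,\beta\,.
\end{equation}

\section{Necessary conditions}\label{s.necessary}

We begin with the lower bounds in \eqref{e.main_lsi} and in Theorem \ref{t.profile}.

\begin{prop}\label{p.nec_lsi}
We have $\alpha\le\beta$. Moreover, $\alpha\,\varphi(e)\log(2/\varphi(e))\le3\capa(e)$ for every non-zero projection $e\in M$.
\end{prop}

\begin{proof}
Let $\omega$ be a normal state. Restricting $\omega$ and $\varphi$ to the span of $e$ and $e^\perp$, we get
\[
D(\omega\Vert\varphi)\ge\omega(e)\log\frac{\omega(e)}{\varphi(e)}+\omega(e^\perp)\log\frac{\omega(e^\perp)}{\varphi(e^\perp)}\ge\omega(e)\log\frac1{\varphi(e)}-\log2\,.
\]
For $\omega=\omega_\xi$ and $e=\supp\xi$, the middle expression equals $\log(1/\varphi(e))$. Hence $\Lambda(v)\ge\alpha\log(1/v)$, that is, $\alpha\le\beta$. By Lemma \ref{l.median} we also get $\alpha\log2\le\lambda$.

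Now let $\xi$ be admissible for $\capa(e)$, and let $\omega$ be the state given by $\lvert\xi\rvert/\norm{\xi}$. Then $\omega(e)=\varphi(e)/\norm{\xi}^2$, so \eqref{e.lsi} and \eqref{e.parts} give
\[
\alpha\,\varphi(e)\log\frac1{\varphi(e)}\le\cE(\xi)+\alpha\norm{\xi}^2\log2\,.
\]
To finish, we use the inequalities $\alpha\,\varphi(e)\log2\le\alpha\norm{\xi}^2\log2\le\lambda\norm{\xi}^2\le\cE(\xi)$.
\end{proof}

We turn to the implication (1) $\Rightarrow$ (2) in Theorem \ref{t.nash}. Condition (1) controls the action of $T_t$ on $\widehat e$, while the capacity involves the vector $e\Omega$. These vectors differ by the unbounded operator $\Delta^{1/4}$, which need not commute with $T_t$. The next lemma connects the two. It is closely related to the averaging over the modular group used by Vernooij and Wirth \cite{VW}.

By Kadison's inequality, $(P_tx)^2\le P_t(x^2)$ for self-adjoint $x\in M$. Therefore
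\begin{equation}\label{e.kadison}
\norm{(P_tx)\Omega}\le\norm{x\Omega}\,,\qquad x=x^*\in M\,.
\end{equation}

\begin{lem}\label{l.strip}
If $x\in M$ is self-adjoint and $N>0$, then
\[
\int_0^N\ip{x\Omega}{T_t(x\Omega)}\,dt\le\sup_{s\in\R}\int_0^N\re\varphi\big(\sigma_s(x)\,P_t(\sigma_s(x))\big)\,dt\,.
\]
\end{lem}

\begin{proof}
By \eqref{e.kadison}, both sides are continuous with respect to the norm $\norm{x\Omega}$ on self-adjoint elements. We may therefore replace $x$ by a Gaussian average of $\sigma_s(x)$, and assume that $w=x\Omega$ belongs to the domain of $\Delta^z$ for every $z\in\C$. The function
\[
F(z)=\int_0^N\ip{\Delta^{-\bar z}w}{T_t\Delta^zw}\,dt
\]
is entire, and it is bounded in the strip $\lvert\re z\rvert\le1/4$. Since $T_t$ is self-adjoint, $F(-\bar z)=\overline{F(z)}$. Thus $\re F$ takes the same values on the two boundary lines of the strip.

Let $z=1/4+is$ and $y=\sigma_s(x)$. Then $\Delta^{-\bar z}w=\Delta^{-1/4}(y\Omega)$ and $T_t\Delta^zw=T_t\widehat y=\Delta^{1/4}((P_ty)\Omega)$. Hence $F(z)=\int_0^N\varphi(yP_ty)\,dt$. The maximum principle for bounded harmonic functions in a strip now gives the asserted bound for $F(0)$.
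\end{proof}

\begin{prop}\label{p.nec_nash}
Suppose that condition (1) in Theorem \ref{t.nash} holds. Then condition (2) holds with $C_2=c_\nu C_1$, where $c_\nu$ depends only on $\nu$.
\end{prop}

\begin{proof}
Let $\mathcal G$ be the closure of $\{x\Omega:x=x^*\in M\}$, viewed as a real Hilbert space with the inner product $(\cdot,\cdot)=\re\ip{\cdot}{\cdot}$. By \eqref{e.kadison}, the formula $S_t(x\Omega)=(P_tx)\Omega$ defines a contraction semigroup on $\mathcal G$. It is weakly continuous, hence strongly continuous. Denote its generator by $-L$. The quadratic form $Q(u)=(Lu,u)$ is non-negative on the domain of $L$, so $Q^{1/2}$ is a seminorm there.

Fix a non-zero projection $e$, and write $v=\varphi(e)$ and $\tau=C_1v^{2/\nu}$. Let $f$ be any projection with $\varphi(f)=v$, and let $w=(f-v1)\Omega$. Since $0\le P_tf\le1$, condition (1) gives
\begin{equation}\label{e.gns_decay}
\norm{S_tw}^2=\varphi\big(P_tf\,(P_tf-v1)\big)\le v\,\norm{P_tf-v1}_\infty\le v\min\{1,(\tau/t)^{\nu/2}\}\,.
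\end{equation}
For $0\le a<b$, the vector $u_{a,b}=\int_a^bS_tw\,dt$ satisfies $Lu_{a,b}=S_aw-S_bw$. Hence $Q(u_{a,b})\le2(b-a)\norm{S_aw}^2$. Let $N=2^n\tau$ with $n\ge1$, and split $[0,N]$ at the points $2^k\tau$. The triangle inequality and \eqref{e.gns_decay} yield
\[
Q(u_{0,N})^{1/2}\le(2\tau v)^{1/2}\Big(1+\sum_{k\ge0}2^{k(2-\nu)/4}\Big)\,,
\]
and the series converges because $\nu>2$. By \eqref{e.gns_decay} we also have $\norm{S_tw}^2\le v\tau/t$, so that $(S_Nw,u_{0,N})\le2\tau v$. Therefore
\[
\int_0^N(w,S_tw)\,dt=Q(u_{0,N})+(S_Nw,u_{0,N})\le c_\nu\tau v\,.
\]

This estimate applies to each $f=\sigma_s(e)$. We use Lemma \ref{l.strip} with $x=e-v1$ and let $n\to\infty$, to get
\[
\int_0^\infty\ip{x\Omega}{T_t(x\Omega)}\,dt\le c_\nu\tau v\,.
\]
By the spectral theorem, $x\Omega=A^{1/2}\eta$ for some $\eta\in L^2$ with $\norm{\eta}^2\le c_\nu\tau v$. If $\xi$ is admissible for $\capa(e)$, then $\ip{\xi}{x\Omega}=\ip{e\xi}{\Omega}=v$. Hence $v^2\le c_\nu\tau v\,\cE(\xi)$, that is, $v^{1-2/\nu}\le c_\nu C_1\cE(\xi)$.
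\end{proof}

\section{Sufficient conditions}\label{s.sufficient}

We first prove the upper bound in Theorem \ref{t.profile}. Together with \eqref{e.kappa_beta} and Proposition \ref{p.nec_lsi}, it completes the proofs of Theorems \ref{t.capacity} and \ref{t.profile}.

The following lemma turns a bound for the remainders into an $L^4$ bound. The use of \eqref{e.factor} in its proof is a variant of the smoothing argument of Datta and Renner \cite{DR}.

\begin{lem}\label{l.L4}
Suppose $\eta\in\cH_+$ satisfies $\norm{\eta}\le1$ and $\norm{(\eta-s\Omega)_+}\le s^{-10}$ for all $s\ge4$. Then $\eta=\rho^{1/8}b\rho^{1/8}$ for some $b\in L^4$ with $\norm{b}_4\le8$.
\end{lem}

\begin{proof}
Let $h=\rho^{1/4}\eta\rho^{1/4}$, so that $h\ge0$ and $\tr h=\ip{\Omega}{\eta}\le1$. For $k\ge1$ we have
\[
h\le4^k\rho+g_k\,,\qquad g_k=\rho^{1/4}(\eta-4^k\Omega)_+\rho^{1/4}\,,\qquad\tr g_k\le4^{-10k}\,.
\]
By \eqref{e.factor}, there is $x_k\in M$ such that
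\[
\norm{x_k}_\infty\le2^k\qquad\text{and}\qquad\norm{h^{1/2}-\Omega x_k}\le4^{-5k}\,.
\]
These bounds hold also for $k=0$ if we put $x_0=0$. Let $y_k=x_kx_k^*$. Since $\norm{\Omega x_k}\le2$ and
\[
h-\Omega y_k\Omega=(h^{1/2}-\Omega x_k)h^{1/2}+\Omega x_k(h^{1/2}-\Omega x_k)^*\,,
\]
we have $\norm{h-\Omega y_k\Omega}_1\le3\cdot4^{-5k}$. The differences $d_k=y_{k+1}-y_k$ thus satisfy $\norm{\Omega d_k\Omega}_1\le4^{1-5k}$ and $\norm{d_k}_\infty\le4^{k+1}$. By \eqref{e.kosaki},
\[
\norm{\rho^{1/8}d_k\rho^{1/8}}_4\le4\cdot2^{-k}\,.
\]
Hence $b=\sum_{k\ge0}\rho^{1/8}d_k\rho^{1/8}$ converges in $L^4$, with $\norm{b}_4\le8$ and $\rho^{3/8}b\rho^{3/8}=h$. As $\varphi$ is faithful, this means that $\eta=\rho^{1/8}b\rho^{1/8}$.
\end{proof}

\begin{prop}\label{p.suff_lsi}
We have $\beta\le13000\,\alpha$.
\end{prop}

\begin{proof}
By Lemma \ref{l.median}, $\beta\log2\le\lambda<\infty$. We may assume that $\beta>0$, and we put $t_0=5/\beta$.

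Our first goal is to show that every $\eta\in\cH$ satisfies
\begin{equation}\label{e.hyper}
T_{t_0}\eta=\rho^{1/8}b\rho^{1/8}\qquad\text{for some $b\in L^4$ with }\norm{b}_4\le8\sqrt2\,\norm{\eta}\,.
\end{equation}
Consider a unit vector $\eta\in\cH_+$. Fix $s\ge4$ and let $r_t=(T_t\eta-s\Omega)_+$. By Lemma \ref{l.cut} we have $\norm{r_0}\le1$ and $\varphi(\supp r_t)\le s^{-2}$. The same lemma gives, for $t>0$,
\[
\frac{d}{dt}\norm{r_t}^2=-2\cE(T_t\eta,r_t)\le-2\cE(r_t)\le-4\beta(\log s)\norm{r_t}^2\,.
\]
Hence $\norm{r_{t_0}}\le s^{-2\beta t_0}=s^{-10}$, and Lemma \ref{l.L4} applies to $T_{t_0}\eta$. For general $\eta\in\cH$ we treat $\eta_+$ and $\eta_-$ separately, and \eqref{e.hyper} follows.

Now fix a unit vector $\xi\in\cH_+$ with $\cE(\xi)<\infty$. Write $\xi=c\Omega+\xi_0$, where $c=\ip{\Omega}{\xi}\in[0,1]$, and let $\mu$ be the spectral measure of $\Delta_\xi$ at $\xi$. By \eqref{e.modular},
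\[
\int\sqrt u\,d\mu(u)=c\,,\qquad\int(1-\sqrt u)^2\,d\mu(u)\le2(1-c)\,.
\]
For every $u>0$ we have
\[
-\log u\le2(1-\sqrt u)+4(1-\sqrt u)^2+\log_+\frac1{4u}\,.
\]
For $u\ge1/4$ this follows from $-\log y\le(1-y)+(1-y)^2/y$ with $y=\sqrt u$. For $u<1/4$ it holds because the first two terms on the right add up to more than $\log4$.

For $\gamma\ge4$, let $E_\gamma$ be the spectral projection of $\Delta_\xi$ for the interval $(0,1/\gamma]$, regarded as an orthogonal projection in $L^2$. We integrate the last inequality against $\mu$ and use $1-c\le1-c^2=\norm{\xi_0}^2$. This gives
\begin{equation}\label{e.entropy_tail}
D(\omega_\xi\Vert\varphi)\le10\norm{\xi_0}^2+\int_4^\infty\norm{E_\gamma\xi}^2\,\frac{d\gamma}{\gamma}\,.
\end{equation}

We need two estimates for $E_\gamma$. First, \eqref{e.modular} shows that
\[
\norm{E_\gamma\Omega}=\norm{E_\gamma\Delta_\xi^{1/2}\xi}\le\gamma^{-1/2}\norm{E_\gamma\xi}\le\tfrac12\norm{E_\gamma\xi}\,,
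\]
and therefore
\begin{equation}\label{e.tight}
\norm{E_\gamma\xi}\le2\norm{E_\gamma\xi_0}\,.
\end{equation}
Second, if $w$ lies in the range of $E_\gamma$, then \eqref{e.modular} and H\"older's inequality give $\norm{\rho^{1/8}w}_{8/5}\le\gamma^{-1/8}\norm{w}$. Since $\lvert\ip{w}{\rho^{1/8}b\rho^{1/8}}\rvert\le\norm{\rho^{1/8}w}_{8/5}\norm{b}_4$, it follows that
\begin{equation}\label{e.chebyshev}
\norm{E_\gamma(\rho^{1/8}b\rho^{1/8})}\le\gamma^{-1/8}\norm{b}_4\,,\qquad b\in L^4\,.
\end{equation}

Let $\Pi_\gamma$ be the spectral projection of $A$ for the interval $((16t_0)^{-1}\log\gamma,\infty)$. Then $\Pi_\gamma\xi_0=\Pi_\gamma\xi$. Moreover, $\xi_0-\Pi_\gamma\xi_0=T_{t_0}\eta$ for some $\eta\in\cH$ with $\norm{\eta}\le\gamma^{1/16}\norm{\xi_0}$. By \eqref{e.tight}, \eqref{e.hyper} and \eqref{e.chebyshev},
\[
\norm{E_\gamma\xi}^2\le4\big(\norm{\Pi_\gamma\xi}+8\sqrt2\,\gamma^{-1/16}\norm{\xi_0}\big)^2\le8\norm{\Pi_\gamma\xi}^2+1024\,\gamma^{-1/8}\norm{\xi_0}^2\,.
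\]
The spectral theorem gives $\int_4^\infty\norm{\Pi_\gamma\xi}^2\,d\gamma/\gamma\le16t_0\cE(\xi)$. We insert these bounds in \eqref{e.entropy_tail} and apply \eqref{e.poincare} to $\xi_0$, obtaining
\[
D(\omega_\xi\Vert\varphi)\le128\,t_0\,\cE(\xi)+8202\,\norm{\xi_0}^2\le\Big(640+\frac{8202}{\log2}\Big)\frac{\cE(\xi)}{\beta}\le\frac{13000}{\beta}\,\cE(\xi)\,.\qedhere
\]
\end{proof}

It remains to prove the implication (3) $\Rightarrow$ (1) in Theorem \ref{t.nash}. With Lemma \ref{l.cut} at hand, we can follow the arguments of Grigor'yan \cite{G} and of \cite{GMT}.

\begin{prop}\label{p.mixing}
Suppose $\Lambda(1/2)>0$. Let $\xi\in\cH_+$ satisfy $\ip{\Omega}{\xi}=1$ and $\norm{\xi}^2\le N$, where $N\ge8$. If $0<\varepsilon\le1$, then
\[
\norm{T_t\xi-\Omega}^2\le\varepsilon\qquad\text{for all}\quad t\ge\int_{4/N}^{1/2}\frac{2\,dv}{v\Lambda(v)}+\frac{\log(7/\varepsilon)}{2\Lambda(1/2)}\,.
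\]
Moreover, condition (3) in Theorem \ref{t.nash} implies condition (1) with $C_1=c_\nu C_3$, where $c_\nu$ depends only on $\nu$.
\end{prop}

\begin{proof}
Let $\eta\in\cH_+$ satisfy $\ip{\Omega}{\eta}=1$ and $u=\norm{\eta}^2\ge8$, and let $\eta=a+r$ be the cut at height $u/2$. By Lemma \ref{l.cut}, $\varphi(\supp r)\le4/u$ and
\[
u=\ip{a}{\eta}+\ip{r}{\eta}\le u/2+\norm{r}\sqrt u\,.
\]
Hence $\cE(\eta)\ge\cE(r)\ge\frac14u\,\Lambda(4/u)$. Taking $\eta=T_t\xi$, we see that the non-increasing function $u(t)=\norm{T_t\xi}^2$ satisfies
\begin{equation}\label{e.ode}
u'(t)\le-\tfrac12u(t)\,\Lambda(4/u(t))\qquad\text{whenever $t>0$ and }u(t)\ge8\,.
\end{equation}
Integration shows that $u(t)\le8$ once $t\ge\int_{4/N}^{1/2}2\,dv/(v\Lambda(v))$. By Lemma \ref{l.median} we also have
\begin{equation}\label{e.gap_decay}
\norm{T_{t+s}\xi-\Omega}^2\le\exp\big(-2s\Lambda(1/2)\big)\,(u(t)-1)\,,\qquad s\ge0\,,
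\end{equation}
and the first assertion follows.

Now assume condition (3). By \eqref{e.ode}, the derivative of $(4/u)^{2/\nu}$ is at least $1/(\nu C_3)$ as long as $u\ge8$. Therefore $u(t)\le\max\{8,4(\nu C_3/t)^{\nu/2}\}$. Inequality \eqref{e.gap_decay} with $s=t$, together with $\Lambda(1/2)\ge1/C_3$, gives
\[
\norm{T_{2t}\xi-\Omega}^2\le K(t):=c_\nu'(C_3/t)^{\nu/2}
\]
for every $\xi\in\cH_+$ with $\ip{\Omega}{\xi}=1$. If $\xi$ and $\eta$ are two such vectors, then
\[
\lvert\ip{T_{4t}\xi-\Omega}{\eta}\rvert=\lvert\ip{T_{2t}\xi-\Omega}{T_{2t}\eta-\Omega}\rvert\le K(t)\ip{\Omega}{\eta}\,.
\]
Since $\cH_+$ is self-dual, we conclude that $\pm(T_{4t}\xi-\Omega)\le K(t)\Omega$. For $\xi=\widehat x$, where $x\in M_+$ and $\varphi(x)=1$, this says that $\norm{P_{4t}x-1}_\infty\le K(t)$.
\end{proof}

In a matrix algebra, an initial density matrix $h$ corresponds to $\xi=\rho^{-1/4}h\rho^{-1/4}$. We then have $\norm{\xi}^2\le\norm{\rho^{-1}}_\infty$, and the trace norm distance to $\rho$ at time $t$ is at most $\norm{T_t\xi-\Omega}$. Thus Proposition \ref{p.mixing} bounds the mixing time from every initial state.

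\section{Counterexamples}\label{s.counter}

Both examples use the depolarizing semigroup
\[
P_tx=\exp(-t)\,x+(1-\exp(-t))\,\varphi(x)1
\]
on a matrix algebra, with $\rho=\diag(\rho_1,\ldots,\rho_n)$. It is completely positive and KMS-symmetric, and $\lambda=1$. For a Hermitian matrix $y$,
\begin{equation}\label{e.depol}
\cE(\widehat y)=\sum_{i,j}\sqrt{\rho_i\rho_j}\,\lvert y_{ij}\rvert^2-\varphi(y)^2\ge\sum_{i\ne j}\sqrt{\rho_i\rho_j}\,\lvert y_{ij}\rvert^2\,,
\end{equation}
with equality if the diagonal of $y$ vanishes. The first example shows that truncation by functional calculus does not control the energy.

\begin{prop}
For every $C>0$ there are a KMS-symmetric Markov semigroup on $M_3(\C)$ and a Hermitian matrix $x$ such that $\cE(\widehat{x_+})>C\,\cE(\widehat x)$.
\end{prop}

\begin{proof}
Let $0<\delta<1$ and $\rho=\diag(\frac{1-\delta}2,\frac{1-\delta}2,\delta)$. We take
\[
x=\begin{pmatrix}0&0&1\\0&0&1\\1&1&0\end{pmatrix},\qquad\text{so that}\qquad\lvert x\rvert=\frac1{\sqrt2}\begin{pmatrix}1&1&0\\1&1&0\\0&0&2\end{pmatrix}.
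\]
The $(1,2)$ entry of $x_+=(x+\lvert x\rvert)/2$ equals $1/\sqrt8$. By \eqref{e.depol}, $\cE(\widehat{x_+})\ge(1-\delta)/8$, whereas $\cE(\widehat x)=\sqrt{8\delta(1-\delta)}$. It suffices to choose $\delta$ small.
\end{proof}

One could also impose the condition ``equal to one on $e$'' inside the algebra, as in Voiculescu's noncommutative condensers \cite{V}. This leads to the quantity
\[
\capa_M(e)=\inf\big\{\cE(\widehat x)\,:\,x=x^*\in M,\ ex=e,\ \varphi(x)=0\big\}\,.
\]
The second example shows that Theorem \ref{t.capacity} fails for it.

\begin{prop}
For every $\varepsilon>0$ there are a KMS-symmetric Markov semigroup on $M_2(\C)$ with $\lambda=1$ and a projection $e$ such that $\varphi(e)=1/2$ and $\capa_M(e)<\varepsilon$.
\end{prop}

\begin{proof}
Let $\rho=\diag(1-\delta,\delta)$ with $0<\delta<1$, and put
\[
x=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad e=\frac{1+x}2\,.
\]
Then $ex=e$, $\varphi(x)=0$ and $\varphi(e)=1/2$. By \eqref{e.depol}, $\capa_M(e)\le\cE(\widehat x)=2\sqrt{\delta(1-\delta)}$, which tends to zero with $\delta$.
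\end{proof}

\end{document}
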